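\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\idx}{\mathrm{idx}}
\newcommand{\ERS}{\mathrm{ERS}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{Sharp Matching Lemmas for Ensemble Rejection Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \emph{distributed matching} with Ensemble Rejection Sampling (ERS). Phan and Khisti (2025) showed that ERS approaches the bound of the Poisson Matching Lemma (PML) as the batch size $N$ grows, provided the importance weights are at most $\omega$ and have a finite negative moment. We remove the moment assumption and find the size of the loss. When the encoder sends its batch index, we determine the worst-case matching probability of ERS exactly, for every $N\ge2$, every $\omega$ and every value of the PML matching probability. Without the batch index, ERS retains a fraction $1-\frac{\omega-1}{N-1}+O((\omega/N)^{3/2})$ of the PML bound in the worst case, and a fraction of order $(N/\omega)^2$ when $3\le N\le\omega$. We then prove converses for all exact samplers that accept or discard independent batches. None attains the PML bound without communication: the best fraction lies between $1/(1+(1-1/\omega)^{N-1})$ and $1/(1+(1-1/\omega)^{N})$. With the batch index and a hash, we find the best bound that depends only on the likelihood ratio, the hash length and the acceptance probability.
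\end{abstract}

\section{Introduction}

In distributed matching, an encoder $A$ and a decoder $B$ hold different target distributions $P^A$ and $P^B$, and each selects a sample from shared randomness. The more often they select the same sample, the fewer bits the encoder has to send, which makes matching a basic tool for compression with side information. The benchmark is the Poisson Matching Lemma (PML) of Li and Anantharam \cite{LA}. Given that the encoder outputs $y$, it guarantees a match with probability at least $1/(1+r)$, where $r=P^A(y)/P^B(y)$.

Phan and Khisti \cite{PK} obtained a counterpart for Ensemble Rejection Sampling (ERS) \cite{DDR}, an exact sampler that inspects batches of $N$ proposals from a distribution $Q$. If the importance weights are at most $\omega$, their main result \cite[Proposition 5.4]{PK} states that
\begin{equation}\label{eq:PK}
\Pr(Y_A=Y_B\mid Y_A=y)\ \ge\ \bigl(1+\mu_1+r(1+\mu_2)\bigr)^{-1}.
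\end{equation}
Write $d_2(Q\|P)=\E_Q[Q(Y)/P(Y)]\ge1$. For $N\ge3$, their coefficients are
\[
\mu_1=\frac{\omega}{N}\Bigl[1+\Bigl(2+\frac{\omega}{N-1}\Bigr)d_2(Q\|P^B)\Bigr]
\]
and the same expression with $P^A$ for $\mu_2$. If the encoder sends the index of its batch, they obtain $\mu_1=3\omega/N$ and $\mu_2=2\omega\,d_2(Q\|P^A)/N$ \cite[Appendix G]{PK}.

These coefficients are often infinite. For Gaussians, $d_2(Q\|P)=\infty$ as soon as the target variance is at most half the proposal variance, which is the case in the Gaussian experiments of \cite{PK}. Phan and Khisti remark that weaker negative moments can be used once $N$ exceeds a threshold. However, every negative moment is infinite if the target vanishes on a set of positive $Q$-measure. This leaves open what ERS guarantees from the bound $\omega$ alone, and whether some other rejection sampler avoids the loss altogether.

Our contributions are as follows.
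\begin{enumerate}
\item For ERS with batch index communication, we determine the exact worst-case matching probability as a function of $N$, $\omega$ and the PML matching probability (Proposition~\ref{prop:idx}). It is a one-dimensional minimum of a binomial expectation, and it yields a Wyner--Ziv bound with no moment assumption (Proposition~\ref{prop:wz}).
\item For ERS without the batch index, we show that \eqref{eq:PK} holds with $\mu_1=\mu_2=\frac{\omega-1}{N-1}+O((\omega/N)^{3/2})$ for all targets with weights at most $\omega$. Neither leading term can be lowered. We also find the order of the best guarantee for every $N\ge3$ (Proposition~\ref{prop:noidx}).
\item We prove converses for all batch rejection samplers (Propositions~\ref{prop:opt} and~\ref{prop:optidx}). In particular, we determine to within one proposal the smallest batch size that guarantees $(1-\epsilon)/(1+r)$ without communication. It is about $\omega\ln(1/\epsilon)$, whereas ERS needs about $\omega/\epsilon$.
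\end{enumerate}

\section{Related Work}

\emph{Distributed Matching.} The closest work is \cite{PK}, whose setups and ERS protocols we use unchanged. It builds on the PML \cite{LA} and on the importance matching lemma \cite{PKL}, whose samples are biased. Later extensions treat lists of decoders \cite{RPK} and several marginals \cite{PFKA}. Bavarian et al.\ \cite{BGH} proved that the classical protocols for correlated sampling are optimal in terms of total variation distance. Our converses use their device of independent random supports, and the second converse adapts their rearrangement argument. The new elements are the acceptance decisions, the finite batch and the message.

\emph{Rejection Sampling.} ERS is due to Deligiannidis, Doucet and Rubenthaler \cite{DDR}. Corenflos and S\"arkk\"a \cite{CS} use ensembles to couple two targets that are known to a single sampler. Our comparison of bounded weights with two-point weights goes back to Hoeffding \cite{H}. To match our converses we use the \emph{uniform race} of Shin, Pang and Jun \cite{SPJ}, who showed that its winner is an exact sample once a threshold is crossed. That sampler is a finite analogue of the Poisson functional representation \cite{LE}, and our computation of its matching probability parallels the proof of the PML. The channel simulation cost of rejection sampling has been sharpened by Hill et al.\ \cite{HALF}, and we do not revisit it.

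\section{Problem Setup}

\subsection{Batch Rejection Samplers}

The common randomness is a sequence $W=(W_1,W_2,\dots)$ of i.i.d.\ batches. A batch consists of $N$ i.i.d.\ proposals $Y_1,\dots,Y_N\sim Q$ and of arbitrary auxiliary randomness independent of them.

\begin{definition}\normalfont
A \emph{batch rejection sampler} assigns to each target $P$ a measurable rule $\psi_P$ that maps a batch to $\{0,1,\dots,N\}$, where $0$ means rejection. It outputs proposal number $\psi_P(W_i)$ of the first batch $W_i$ that is not rejected. We require that the acceptance probability $\Delta_P=\Pr(\psi_P\ne0)$ is positive and that the output has law $P$.
\end{definition}

Standard rejection sampling and ERS are both of this form. We write $\psi_A,\psi_B$ and $\Delta_A,\Delta_B$ for the rules and acceptance probabilities of the two parties. We write $\Delta_\cup$ for the probability that at least one of them accepts a given batch.

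\subsection{Distributed Matching}\label{sec:setup}

Let $a=dP^A/dQ$ and $b=dP^B/dQ$. An \emph{instance} consists of $Q,P^A,P^B$ and a point $y$ with $a(y),b(y)>0$. We set
\begin{equation}\label{eq:D}
r=\frac{a(y)}{b(y)},\qquad D=\E_Q[\max(a,rb)],\qquad\text{so that}\quad \max(1,r)\le D\le 1+r .
\end{equation}
Given the encoder's output $y$, two Poisson samplers select the same point with probability exactly $1/D$ \cite{LA}. The PML follows from this and \eqref{eq:D}.

\textbf{Without the Batch Index.} Each party runs its own sampler on $W$. We denote by $\Pi$ the conditional probability, given $Y_A=y$, that they select the same position in the same batch.

\textbf{With the Batch Index.} The encoder runs its sampler and sends the index of the accepted batch. The decoder picks a position using that batch and its own target, and need not sample from $P^B$. We denote the conditional probability of picking the encoder's position by $\Pi^{\idx}$.

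Both quantities are lower bounds on $\Pr(Y_A=Y_B\mid Y_A=y)$, with equality when $Q$ has no atoms. All our upper bounds are witnessed by $Q=\mathrm{Unif}[0,1]$ and by sets of points $y$ of positive $P^A$-measure.

\begin{remark}\label{rem:cond}\normalfont
In the conditional setup of \cite{LA,PK}, the targets are $P^A=P_{Y|X=x}$ and $P^B=\tilde P_{Y|Z=z}$, where $X$ is independent of $W$ and $Z-(X,Y_A)-W$ is a Markov chain. Every lower bound below also holds for $\Pr(Y_A=Y_B\mid Y_A=y,X=x,Z=z)$; see Appendix~\ref{app:one}.
\end{remark}

\subsection{Bounding Condition}

We fix $\omega>1$ and assume $a\le\omega$. Without the batch index we also assume $b\le\omega$. With it, $b$ may be unbounded and need only be known up to a constant factor. We make no other assumption on the distributions. Throughout,
\[
p=1/\omega,\qquad q=(1-p)^N,\qquad \rho=\omega/N,\qquad n=N-1 .
\]

\section{Ensemble Rejection Sampling}

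\subsection{Background}

In ERS, the auxiliary randomness of a batch consists of independent variables $E_1,\dots,E_N\sim\mathrm{Exp}(1)$ and $U\sim\mathrm{Unif}(0,1)$. Let $a_j=a(Y_j)$, and fix a constant $\omega_A\ge\sup a$. The encoder finds a candidate $J$ and tests it:
\[
J=\arg\min_j\frac{E_j}{a_j},\qquad\text{accept if}\quad U\le\frac{\sum_j a_j}{\omega_A+\sum_{j\ne J}a_j}.
\]
A batch whose weights all vanish is rejected. Without the batch index, the decoder does the same with $b_j=b(Y_j)$ and a constant $\omega_B\ge\sup b$. With it, the decoder outputs $\arg\min_jE_j/b_j$ in the encoder's batch.

\subsection{Distributed Matching Probabilities}

\textbf{ERS with Batch Index Communication.} Let $L$ have law $\Bin(N,p)$ conditioned on being at least $1$. For $0<\theta\le1$ and $d\ge1$, define
\begin{equation}\label{eq:F}
F(\theta)=\E\left[\frac{L-1}{\theta(L-1)+(1-\theta)\frac{N-L}{\omega-1}}\right],\qquad
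\Gamma(d)=\frac1d\,\min_{1/d\le\theta\le1}F(\theta),
\end{equation}
where the fraction is read as $0$ when $L=1$. For $N\ge2$ the function $F$ is convex and continuous, and it tends to infinity at $0$. Let $\theta^*$ be a minimizer and put $\kappa_{\idx}=F(\theta^*)$.

\begin{proposition}\label{prop:idx}
Let $N\ge2$ and $\omega_A=\omega$. In every instance, ERS satisfies
\begin{equation}\label{eq:main}
\Pi^{\idx}\ \ge\ \Gamma(D)\ \ge\ \Gamma(1+r)\ \ge\ \frac{\kappa_{\idx}}{1+r}.
\end{equation}
These bounds are optimal in the following senses.
\begin{enumerate}
\item[(a)] For every $d>1$, the infimum of $\Pi^{\idx}$ over instances with $D=d$ equals $\Gamma(d)$.
\item[(b)] The infimum of $(1+r)\Pi^{\idx}$ over all instances equals $\kappa_{\idx}$.
\item[(c)] For $0<r\le1/\theta^*-1$, the infimum of $\Pi^{\idx}$ over instances with ratio $r$ equals $\Gamma(1+r)$.
\end{enumerate}
Proof: See Appendix~\ref{app:idx}.
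\end{proposition}

\begin{remark}\normalfont
As $r\to0$, the mismatch bound $1-\Gamma(1+r)$ tends to
\[
\Pr(L=1)=\frac{Np(1-p)^{N-1}}{1-q}.
\]
This is exponentially small in $N/\omega$, whereas \eqref{eq:PK} leaves a floor of about $3\omega/N$. If $N\le\omega+1$, then $L-1\ge(N-L)/(\omega-1)$ whenever $L\ge2$. In that range $F$ is nonincreasing, so $\Gamma(d)=\Pr(L\ge2)/d$. For example, when $N=\omega$ is large, ERS retains a fraction $1-1/(e-1)\approx0.418$ of the PML matching probability in the worst case.
\end{remark}

\textbf{ERS without the Batch Index.} This is the setting of \cite[Proposition 5.4]{PK}. Let $\kappa_{\ERS}$ be the infimum of $(1+r)\Pi$ over all instances and all valid constants $\omega_A,\omega_B\le\omega$.

\begin{proposition}\label{prop:noidx}
Let $N\ge2$ and $\omega_A,\omega_B\le\omega$. In every instance, ERS satisfies
\begin{equation}\label{eq:lower}
\Pi\ \ge\ \frac1D\,\max\left\{1-\frac{\omega-1}{N-1}-10\rho^{3/2},\ \ \frac{(N-1)(N-2)}{7(N+3\omega)^2}\right\}.
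\end{equation}
Conversely,
\begin{equation}\label{eq:upper}
\kappa_{\ERS}\ \le\ \min\left\{1,\ \ 1-\frac{\omega-1}{N-1}+\frac{2q}{1-q},\ \ \frac{N^2}{\omega^2}\right\}.
\end{equation}
Hence $\kappa_{\ERS}=1-\frac{\omega-1}{N-1}+O(\rho^{3/2})$ as $\rho\to0$, uniformly in $\omega$. The same expansion holds for $\kappa_{\idx}$. For all $N\ge3$, $\kappa_{\ERS}$ is within absolute constant factors of $\min\{1,N^2/\omega^2\}$.

Proof: See Appendix~\ref{app:noidx}.
\end{proposition}

\begin{remark}\label{rem:mu}\normalfont
For small $\rho$, \eqref{eq:PK} therefore holds with $\mu_1=\mu_2=\frac{\omega-1}{N-1}+O(\rho^{3/2})$. The coefficients in \cite{PK} are at least $3\rho$ even when they are finite. If \eqref{eq:PK} is to hold in all instances, each of $\mu_1$ and $\mu_2$ must be at least $\frac{\omega-1}{N-1}-\frac{2q}{1-q}$ (Appendix~\ref{app:noidx}). Also, small batches can hurt. Standard rejection sampling guarantees $1/(2(1+r))$ \cite[Appendix C]{PK}, so in the worst case it beats ERS with $2\le N<\omega/\sqrt2$.
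\end{remark}

\subsection{Lossy Compression with Side Information}

We use the Wyner--Ziv protocol of \cite{PK}. The encoder observes $X$ and samples $Y'\sim P_{Y'|X}$, whose density with respect to $Q$ is at most $\omega$. Each proposal carries an independent uniform hash in $\{1,\dots,\cV\}$. The encoder sends its batch index and the hash of its sample. The decoder observes $X'$, where $X'-X-Y'$ is a Markov chain, and uses the target $P_{Y'|X'}$ on the proposals that carry this hash. Let $i(\cdot\,;\cdot)$ denote information density in bits.

\begin{proposition}\label{prop:wz}
For every $N\ge2$, the decoder's output $\hat Y$ satisfies
\[
\Pr(\hat Y\ne Y')\ \le\ 1-\E\Bigl[\Gamma\bigl(1+\cV^{-1}2^{\,i(Y';X)-i(Y';X')}\bigr)\Bigr].
\]
The expected message length is at most $\lceil\log_2\cV\rceil+1+(\omega-1)/N$ bits.
\end{proposition}

\begin{proof}
Treat the hash as part of the proposal. The encoder's weight ignores the hash, so it is still at most $\omega$. The decoder's weight is multiplied by $\cV$ on the received hash value and by $0$ elsewhere. At the encoder's output, the ratio is therefore $\cV^{-1}2^{i(Y';X)-i(Y';X')}$. Apply Proposition~\ref{prop:idx} and Remark~\ref{rem:cond}, with $Z$ consisting of $X'$ and the hash. A unary code for the batch index has mean length $1/\Delta_A$. This is at most $(n+\omega)/N$ by \eqref{eq:delta} and Jensen's inequality.
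\end{proof}

\section{Limits of Rejection Sampling}

We now allow arbitrary batch rejection samplers, possibly different for the two parties.

\textbf{Sample Selection.} Our achievability bounds use the uniform race \cite{SPJ} with a threshold $0<t\le p$. A batch carries independent uniforms $U_1,\dots,U_N$. The encoder takes $J=\arg\min_jU_j/a_j$ and accepts if $U_J\le ta_J$. This is an exact sampler with acceptance probability $1-(1-t)^N$. The decoder runs the same sampler with $b$. If it has the batch index, it simply outputs $\arg\min_jU_j/b_j$.

\textbf{Without the Batch Index.} Let $\kappa^*(N,\omega)$ be the supremum of all $\kappa$ with the following property. For each $Q$, some pair of batch rejection samplers guarantees $\Pi\ge\kappa/(1+r)$ for all targets with $a,b\le\omega$ and $P^A$-almost every $y$.

\begin{proposition}\label{prop:opt}
For every $N\ge1$ and $\omega>1$,
\[
\frac{1}{1+(1-1/\omega)^{N-1}}\ \le\ \kappa^*(N,\omega)\ \le\ \frac{1}{1+(1-1/\omega)^{N}} .
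\]
The uniform race with $t=p$ achieves the lower bound, even with $1/D$ in place of $1/(1+r)$.

Proof: See Appendix~\ref{app:opt}.
\end{proposition}

\begin{remark}\normalfont
Thus no batch rejection sampler attains the PML bound without communication. Moreover, no sampler with batch size $N$ has a better guarantee than the uniform race with batch size $N+1$. If $\omega\to\infty$ and $N/\omega\to\lambda$, then $\kappa^*\to1/(1+e^{-\lambda})$. In particular, batches of size $o(\omega)$ cannot improve on the factor $1/2$ of standard rejection sampling in the limit.
\end{remark}

\textbf{With the Batch Index.} The index carries more information when batches are rejected more often, so we constrain the acceptance probability. We also let the encoder send one of $\cV$ messages, computed from its target and the accepted batch. The decoder picks a position using its target, that batch and the message. Define
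\[
G_\Delta(x)=\frac1\Delta\int_0^\Delta(1-u)^x\,du=\frac{1-(1-\Delta)^{1+x}}{(1+x)\Delta}.
\]
No sampler can accept with probability above $1-q$ for all targets. Indeed, a target with $a\in\{0,\omega\}$ has no admissible proposal in a batch with probability $q$.

\begin{proposition}\label{prop:optidx}
Let $N\ge1$, $\cV\ge1$ and $0<\Delta\le1-q$.
\begin{enumerate}
\item[(a)] The uniform race with acceptance probability $\Delta$ and a uniform hash as the message satisfies $\Pi^{\idx}\ge G_\Delta(r/\cV)$ in every instance.
\item[(b)] Let $Q=\mathrm{Unif}[0,1]$ and $0<r_0<\omega$. Consider any protocol whose encoder accepts with probability at least $\Delta$ for every target with $a\le\omega$. Suppose it guarantees $\Pi^{\idx}\ge g$ for all target pairs and $P^A$-almost every $y$ with $r\le r_0$. Then
\begin{equation}\label{eq:conv}
g\ \le\ \E\min\left\{1,\ \frac{1-(1-p)^{\cV H}}{\Delta}\right\},
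\end{equation}
where $H$ is geometric on $\{1,2,\dots\}$ with success probability $r_0/\omega$. The right side does not depend on $N$, and it tends to $G_\Delta(r_0/\cV)$ as $\omega\to\infty$.
\end{enumerate}
Proof: See Appendix~\ref{app:optidx}.
\end{proposition}

\begin{remark}\normalfont
Hence $G_\Delta(r/\cV)$ is the best bound that depends only on $r$, $\cV$ and $\Delta$. It is strictly larger than the hashed PML bound $1/(1+r/\cV)$, the gain being paid for by the batch index. With the uniform race, Proposition~\ref{prop:wz} holds with $G_\Delta(\cdot)$ in place of $\Gamma(1+\cdot)$, and the index costs at most $1/\Delta$ bits on average.
\end{remark}

\section{Conclusion}

A bound on the importance weights suffices for the ERS matching lemma. The relative loss against the PML is of order $\omega/N$, and it is now known exactly when the batch index is sent. Without communication some loss is unavoidable for every batch rejection sampler, but the optimal loss is exponentially small in $N/\omega$.

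Some questions remain. We have not determined $\kappa_{\ERS}$ exactly at intermediate values of $N/\omega$. Proposition~\ref{prop:opt} leaves a gap of one proposal per batch, and Proposition~\ref{prop:optidx} is shown to be tight only as $\omega\to\infty$. Finally, our converses do not apply to samplers that carry state between batches, such as the Poisson sampler or greedy rejection sampling.

\begin{thebibliography}{99}
\bibitem{BGH} M. Bavarian, B. Ghazi, E. Haramaty, P. Kamath, R. L. Rivest and M. Sudan. Optimality of correlated sampling strategies. arXiv:1612.01041, 2016.
\bibitem{CS} A. Corenflos and S. S\"arkk\"a. The coupled rejection sampler. arXiv:2201.09585, 2022.
\bibitem{DDR} G. Deligiannidis, A. Doucet and S. Rubenthaler. Ensemble rejection sampling. arXiv:2001.09188, 2020.
\bibitem{HALF} S. Hill, F. Alajaji, T. Linder and G. Flamich. Rejection sampling is optimal for relative entropy coding. arXiv:2604.23076, 2026.
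\bibitem{H} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.
\bibitem{LA} C. T. Li and V. Anantharam. A unified framework for one-shot achievability via the Poisson matching lemma. \emph{IEEE Trans. Inf. Theory}, 67(5):2624--2651, 2021.
\bibitem{LE} C. T. Li and A. El Gamal. Strong functional representation lemma and applications to coding theorems. \emph{IEEE Trans. Inf. Theory}, 64(11):6967--6978, 2018.
\bibitem{PFKA} B. Phan, G. Flamich, A. Khisti and S. Asoodeh. Multi-marginal couplings for Metropolis--Hastings. arXiv:2605.12807, 2026.
\bibitem{PK} B. Phan and A. Khisti. Channel simulation and distributed compression with ensemble rejection sampling. \emph{NeurIPS}, 2025. arXiv:2510.05552.
\bibitem{PKL} B. Phan, A. Khisti and C. Louizos. Importance matching lemma for lossy compression with side information. \emph{AISTATS}, 2024.
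\bibitem{RPK} J. Rowan, B. Phan and A. Khisti. One-shot broadcast joint source-channel coding with codebook diversity. arXiv:2601.10648, 2026.
\bibitem{SPJ} S. Shin, J. Pang and K.-S. Jun. Uniform race: parameter-free approximate rejection sampling. arXiv:2609.34639, 2026.
\end{thebibliography}

\appendix

\section{Preliminaries}

\subsection{Reduction to One Batch}\label{app:one}

ERS and the uniform race are symmetric in the positions. As we check below, both satisfy
\begin{equation}\label{eq:exact}
\Pr(\psi_A=j\mid Y_j=y)=\Delta_Aa(y)/N\qquad\text{for all }j,y .
\end{equation}
Thus $Y_A\sim P^A$, and the law of $W$ given $Y_A=y$ is as follows.
\begin{itemize}
\item The index of the accepted batch is geometric with parameter $\Delta_A$.
\item Earlier batches are independent and conditioned on $\psi_A=0$. Later batches are unconditioned.
\item In the accepted batch, a uniformly chosen position $j$ holds $y$, and the rest of the batch is conditioned on $\psi_A=j$.
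\end{itemize}
This law does not involve $P^B$. By the Markov property, it is also the law of $W$ given $(Y_A,X,Z)=(y,x,z)$ when $P^A=P_{Y|X=x}$. This justifies Remark~\ref{rem:cond}.

A decoder that runs its own sampler rejects all earlier batches with probability $\sum_{i\ge0}\Delta_A(1-\Delta_\cup)^i=\Delta_A/\Delta_\cup$. Let $\chi_B$ denote the position chosen by a decoder that knows the batch. Then
\begin{equation}\label{eq:one}
\Pi^{\idx}=\frac{N\Pr(\psi_A=\chi_B=1\mid Y_1=y)}{\Delta_A\,a(y)},\qquad
\Pi=\frac{N\Pr(\psi_A=\psi_B=1\mid Y_1=y)}{\Delta_\cup\,a(y)} .
\end{equation}

\subsection{Exact Formulas for ERS}

Put $a_1=a(y)$ and $b_1=b(y)$, and define
\[
S_a=\sum_{j=2}^Na_j,\qquad S_b=\sum_{j=2}^Nb_j,\qquad T=\sum_{j=2}^N\max(a_j,rb_j).
\]
Given the proposals, the encoder selects and accepts position $1$ with probability $\frac{a_1}{a_1+S_a}\cdot\frac{a_1+S_a}{\omega_A+S_a}$. This gives \eqref{eq:exact} with
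\begin{equation}\label{eq:delta}
\Delta_A=\E\frac{N}{\omega_A+S_a}.
\end{equation}
Position $1$ is the candidate of both parties exactly when $E_j>(E_1/a_1)\max(a_j,rb_j)$ for all $j\ge2$. Given the proposals, this has probability $a_1/(a_1+T)$. Hence \eqref{eq:one} becomes
\begin{align}
\Pi^{\idx}&=\frac{N}{\Delta_A}\,\E\left[\frac{1}{a_1+T}\cdot\frac{a_1+S_a}{\omega_A+S_a}\right],\label{eq:fidx}\\
\Pi&=\frac{N}{\Delta_\cup}\,\E\left[\frac{1}{a_1+T}\min\left\{\frac{a_1+S_a}{\omega_A+S_a},\frac{b_1+S_b}{\omega_B+S_b}\right\}\right].\label{eq:fno}
\end{align}
In particular, $\Pi\le\Pi^{\idx}$.

Below, $M\sim\Bin(n,p)$. We will use the identity
\begin{equation}\label{eq:L}
\Pr(L=m+1)=\frac{Np}{1-q}\cdot\frac{\Pr(M=m)}{m+1},\qquad 0\le m\le n .
\end{equation}
If $a\in\{0,\omega\}$ and $\omega_A=\omega$, then $S_a$ has the law of $\omega M$, and $\Delta_A=1-q$.

\subsection{Planting a Point}\label{app:plant}

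Let $a\le\omega$ and $b$ be step densities on $[0,1]$. Fix $r>0$ and $0<a_1\le\min(1,r)$, and put $b_1=a_1/r$. We show that the values of \eqref{eq:fidx} and \eqref{eq:fno} at these parameters, with constants $\omega_A=\omega_B=\omega$, are limits of values taken on intervals of points $y$.

Give the pair $(a,b)$ the value $(a_1,b_1)$ on an interval of length $\epsilon$. Give it the value
\[
\bigl(\omega-(\omega-1)a_1,\ \omega-(\omega-1)b_1\bigr)
\]
on a second interval, of length $\epsilon/(\omega-1)$. Place a rescaled copy of the original pair on the remainder. Both means are still $1$, and the new values are at most $\omega$. As $\epsilon\to0$, the law of the pair converges in total variation. The integrands in \eqref{eq:delta}--\eqref{eq:fno} are bounded, and $\Delta_\cup$ is the probability of an event determined by the weights and the auxiliary randomness. The claim follows.

If $r\ge1$ and $rb\ge a$ everywhere, this inequality persists after the modification. In that case $D=r$ on the first interval.

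\section{Proof of Proposition~\ref{prop:idx}}\label{app:idx}

\subsection{A Rounding Lemma}

Let $h(u,v)=u/(u+v)$ for $u,v\ge0$, with $h(0,0)=0$. This function is concave and nondecreasing in $u$, convex and nonincreasing in $v$, and unchanged when both arguments are scaled by the same positive factor.

\begin{lemma}\label{lem:round}
Let $(u_j,v_j,\xi_j)$, $1\le j\le n$, be i.i.d.\ copies of $(u,v,\xi)$, where $u,v\ge0$ are integrable and $\xi\in\{0,1\}$. Suppose $w>0$ satisfies $w\Pr(\xi=1\mid u,v)\le u$. Put $K=\sum_j\xi_j$ and $v^{(i)}=\E[v\mid\xi=i]$, taken to be $0$ if $\Pr(\xi=i)=0$. Then
\[
\E\,h\Bigl(\sum_ju_j,\sum_jv_j\Bigr)\ \ge\ \E\,h\bigl(wK,\ v^{(1)}K+v^{(0)}(n-K)\bigr).
\]
\end{lemma}

\begin{proof}
Condition on all the $(u_j,v_j)$. Concavity and monotonicity in the first argument show that the left side is at least $\E h(wK,\sum_jv_j)$. Now condition instead on all the $\xi_j$, and use convexity in the second argument.
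\end{proof}

\subsection{The Lower Bound}

Let $c=(rb-a)_+$ and $S_c=\sum_{j\ge2}c(Y_j)$. Then $T=S_a+S_c$ and $\E_Qc=D-1$. Since $(a_1+S_a)/(a_1+T)\ge h(S_a,S_c)$, formulas \eqref{eq:delta} and \eqref{eq:fidx} give
\begin{equation}\label{eq:ratio}
\Pi^{\idx}\ \ge\ \frac{\E[h(S_a,S_c)/(\omega+S_a)]}{\E[1/(\omega+S_a)]}.
\end{equation}
We compare this ratio with the case of weights in $\{0,\omega\}$. The relevant parameters are
\[
\gamma_1=\E_Q[ac],\qquad \gamma_0=\frac{\E_Q[(1-pa)c]}{1-p},\qquad k=\omega+\gamma_1 .
\]
They are nonnegative and satisfy $p\gamma_1+(1-p)\gamma_0=D-1$.

\textbf{Proof Step 1: restoring independence.} For $s\ge0$ put
\[
\Lambda(s)=\E_Qe^{-sa},\qquad\Lambda_0(s)=1-p+pe^{-s\omega}.
\]
By convexity of the exponential on $[0,\omega]$,
\begin{equation}\label{eq:chord}
e^{-sa}\le1-pa+pa\,e^{-s\omega},\qquad\text{and so}\qquad\Lambda\le\Lambda_0 .
\end{equation}
Let $\E_s$ denote expectation when $Y_2,\dots,Y_N$ are i.i.d.\ with density $e^{-sa}/\Lambda(s)$ with respect to $Q$. Since $1/(\omega+S_a)=\int_0^\infty e^{-s\omega}e^{-sS_a}ds$, the right side of \eqref{eq:ratio} equals
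\[
\int\E_s[h(S_a,S_c)]\,\nu(ds),\qquad\text{where}\quad\nu(ds)\propto e^{-s\omega}\Lambda(s)^n\,ds
\]
is a probability measure on $[0,\infty)$.

\textbf{Proof Step 2: first rounding.} Fix $s$. Apply Lemma~\ref{lem:round} under $\E_s$ with $(u,v)=(a,c)$, $w=\omega$ and
\[
\Pr(\xi=1\mid a,c)=pa\,e^{-s(\omega-a)}\le pa .
\]
The success probability of $\xi$ is $\pi=pe^{-s\omega}/\Lambda(s)$. It is at least $\pi_0=pe^{-s\omega}/\Lambda_0(s)$. We have $\E_s[c\xi]=\pi\gamma_1$, so $v^{(1)}=\gamma_1$. By \eqref{eq:chord},
\begin{equation}\label{eq:v0}
(1-\pi)v^{(0)}=\frac{\E_Q[c\,(e^{-sa}-pa\,e^{-s\omega})]}{\Lambda(s)}\le\frac{(1-p)\gamma_0}{\Lambda(s)}=(1-\pi_0)\,\frac{\pi}{\pi_0}\,\gamma_0 .
\end{equation}
With $K\sim\Bin(n,\pi)$, the lemma gives
\[
\E_sh(S_a,S_c)\ \ge\ \E\,h\bigl(\omega K,\gamma_1K+v^{(0)}(n-K)\bigr)=\frac{\omega}{k}\,\E\,h\bigl(kK,\ v^{(0)}(n-K)\bigr).
\]

\textbf{Proof Step 3: second rounding.} Apply the lemma again, now to the pair $(k\xi,\,v^{(0)}(1-\xi))$. Use $w=k\pi/\pi_0$ and a new indicator $\xi'$ with $\Pr(\xi'=1\mid\xi)=\xi\pi_0/\pi$. Then $\xi'$ has success probability $\pi_0$. Given $\xi'=1$, the second coordinate vanishes. Given $\xi'=0$, its mean is $(1-\pi)v^{(0)}/(1-\pi_0)$, which is at most $\gamma_0\pi/\pi_0$ by \eqref{eq:v0}. The common factor $\pi/\pi_0$ cancels in $h$. We obtain
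\[
\E_sh(S_a,S_c)\ \ge\ \E f(M_s),\qquad M_s\sim\Bin(n,\pi_0),\qquad f(m)=\frac{\omega m}{km+\gamma_0(n-m)},
\]
with $f(0)=0$. The function $f$ is nondecreasing and does not depend on $s$, while $\pi_0$ decreases in $s$. Hence $\E f(M_s)$ is nonincreasing in $s$.

\textbf{Proof Step 4: comparing the mixing measures.} Let $\nu_0(ds)\propto e^{-s\omega}\Lambda_0(s)^n\,ds$ be the corresponding probability measure for two-point weights. We have
\[
-\Lambda'(s)=\E_Q[ae^{-sa}]\ge e^{-s\omega}=-\Lambda_0'(s).
\]
Together with $\Lambda\le\Lambda_0$, this gives $-\Lambda'/\Lambda\ge-\Lambda_0'/\Lambda_0$. Therefore $d\nu_0/d\nu\propto(\Lambda_0/\Lambda)^n$ is nondecreasing. Chebyshev's inequality for oppositely monotone functions yields
\[
\Pi^{\idx}\ge\int\E f(M_s)\,\nu(ds)\ge\int\E f(M_s)\,\nu_0(ds).
\]
When $s\sim\nu_0$, the probability that $M_s=m$ is proportional to
\[
\int_0^\infty e^{-s\omega}\binom nm(pe^{-s\omega})^m(1-p)^{n-m}ds=\frac{\Pr(M=m)}{\omega(m+1)} .
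\]
By \eqref{eq:L}, this mixture is the law of $L-1$.

Now set $\theta=(1+p\gamma_1)/D$. Then $1-\theta=(1-p)\gamma_0/D$, so $\theta\in[1/D,1]$. Also $pk=D\theta$ and $p\gamma_0=D(1-\theta)/(\omega-1)$. Hence $\E f(L-1)=F(\theta)/D\ge\Gamma(D)$, which is the first inequality in \eqref{eq:main}.

Substituting $\theta=(1+(d-1)\eta)/d$ in \eqref{eq:F} gives
\[
\Gamma(d)=\min_{0\le\eta\le1}\E\,h\Bigl(L-1,\ (d-1)\Bigl[\eta(L-1)+(1-\eta)\tfrac{N-L}{\omega-1}\Bigr]\Bigr).
\]
So $\Gamma$ is nonincreasing, and the second inequality follows from $D\le1+r$. The third is immediate from the definition of $\kappa_{\idx}$.

\subsection{Optimality}\label{app:sharp}

Let $a=\omega$ on $[0,p]$ and $a=0$ elsewhere. Let $M$ count the proposals among $Y_2,\dots,Y_N$ that fall in $[0,p]$. In each case below we plant a point as in Appendix~\ref{app:plant}, and then let $a_1\to0$.

\emph{Part (a).} Fix $d>1$ and $\theta\in[1/d,1)$. Let $b=\theta\omega$ on $[0,p]$ and $b=(1-\theta)/(1-p)$ elsewhere, and take $r=d$. Then $rb\ge a$, so $D=d$ and
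\[
T=d\,\omega\Bigl(\theta M+(1-\theta)\frac{n-M}{\omega-1}\Bigr)>0 .
\]
By \eqref{eq:fidx} and \eqref{eq:L}, $\Pi^{\idx}$ tends to $F(\theta)/d$. Taking the infimum over $\theta$ and using the continuity of $F$ proves (a).

\emph{Part (b).} In these instances $r=d$, and $(1+d)\Gamma(d)\to\kappa_{\idx}$ as $d\to\infty$.

\emph{Part (c).} Let $b=0$ on $[0,p]$ and $b=1/(1-p)$ elsewhere. Then $T=\omega(M+r(n-M)/(\omega-1))$, and $\Pi^{\idx}$ tends to $F(1/(1+r))/(1+r)$. When $1/(1+r)\ge\theta^*$, this equals $\Gamma(1+r)$ by convexity of $F$. \qed

\section{Proof of Proposition~\ref{prop:noidx}}\label{app:noidx}

\subsection{A Moment Estimate}

Let $\phi(x)=x/(\omega+x)$.

\begin{lemma}\label{lem:mom}
Let each of $S$ and $S'$ be a sum of $n$ i.i.d.\ variables in $[0,\omega]$ with mean $1$. The two sums may be arbitrarily dependent. Then
\[
\Bigl(\E\sqrt{\phi(\min(S,S'))}\Bigr)^2\ \ge\ 1-\rho-5\rho^{3/2}.
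\]
\end{lemma}

\begin{proof}
The right side is negative for $\rho\ge1/3$, so assume $\rho<1/3$. Put $u=\omega/(\omega+S)$ and $u'=\omega/(\omega+S')$.

For convex $f$ we have $\E f(S)\le\E f(\omega M)$, by applying the chord bound to one summand at a time. Shifting the index in the binomial sum gives $\E[1/((M+1)\cdots(M+i))]\le\rho^i$. Moreover,
\[
\frac1{(m+1)^2}\le\frac1{(m+1)(m+2)}+\frac3{(m+1)(m+2)(m+3)} .
\]
Hence $\E u\le\rho$ and $\E u^2\le\rho^2+3\rho^3$. Jensen's inequality gives $\E u\ge\rho/(1+\rho)$, so $(\E u)^2\ge\rho^2-2\rho^3$ and $\mathrm{Var}(u)\le5\rho^3$. It follows that
\[
\E(u-\rho)_+\le\tfrac12\E|u-\E u|\le\tfrac{\sqrt5}2\rho^{3/2}.
\]
The same estimates hold for $u'$. Thus $w=\max(u,u')$ satisfies $\E w\le\rho+\sqrt5\rho^{3/2}$ and $\E w^2\le2\rho^2+6\rho^3$.

Finally, $\phi(\min(S,S'))=1-w$, and $\sqrt{1-w}\ge1-(w+w^2)/2\ge0$ on $[0,1]$. So the left side in the lemma is at least $1-\E w-\E w^2$. The claim follows because $\sqrt5+2\rho^{1/2}+6\rho^{3/2}<5$ for $\rho<1/3$.
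\end{proof}

\subsection{The Lower Bound}

Since $T\ge\max(S_a,rS_b)$ and $a_1=rb_1$, for $T>0$ we have
\[
\frac{a_1+S_a}{a_1+T}\ge\frac{S_a}T,\qquad\frac{b_1+S_b}{a_1+T}\ge\frac{S_b}T .
\]
Reading $0/0$ as $0$, formula \eqref{eq:fno} gives
\begin{equation}\label{eq:key}
\Pi\ \ge\ \frac N{\Delta_\cup}\,\E\left[\frac1T\min\left\{\frac{S_a}{\omega_A+S_a},\frac{S_b}{\omega_B+S_b}\right\}\right].
\end{equation}

\textbf{Large batches.} The minimum is at least $\phi(\min(S_a,S_b))$. Also $\Delta_\cup\le1$ and $\E T=nD$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:mom},
\[
\Pi\ge\frac{N}{nD}\Bigl(\E\sqrt{\phi(\min(S_a,S_b))}\Bigr)^2\ge\frac N{nD}\bigl(1-\rho-5\rho^{3/2}\bigr).
\]
Since $\frac Nn(1-\rho)=1-\frac{\omega-1}n$ and $N/n\le2$, this gives the first bound in \eqref{eq:lower}.

\textbf{All batches.} The second bound is trivial for $N=2$, so let $N\ge3$. The minimum in \eqref{eq:key} is at least the product of its two arguments. Moreover $S_aS_b\ge\sum_{i\ne j}a_ib_j$, where $i$ and $j$ range over $\{2,\dots,N\}$. Let $\E^*$ denote expectation when $Y_2\sim P^A$, $Y_3\sim P^B$ and the other proposals have law $Q$, all independently. By symmetry,
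\[
\Pi\ge\frac{Nn(n-1)}{\Delta_\cup}\,\E^*\frac1{(\omega_A+S_a)(\omega_B+S_b)\,T}.
\]
By \eqref{eq:D}, $\max(a,rb)\le\omega D$. So the $\E^*$-means of the three factors in the denominator are at most $N+3\omega_A$, $N+3\omega_B$ and $(N+2\omega)D$. The function $1/(x_1x_2x_3)$ is convex on the positive orthant, so Jensen's inequality gives
\[
\Pi\ge\frac{Nn(n-1)}{\Delta_\cup(N+3\omega_A)(N+3\omega_B)(N+2\omega)D}.
\]
Let $\omega_-=\min(\omega_A,\omega_B)$. By \eqref{eq:delta}, $\Delta_\cup\le\min(1,2N/\omega_-)$, so $\Delta_\cup(N+3\omega_-)\le7N$. Each of the other two brackets is at most $N+3\omega$. This gives the second bound in \eqref{eq:lower}.

\subsection{The Upper Bound}

Letting $r\to0$ and using $\Pi\le1$ shows $\kappa_{\ERS}\le1$. For the other two bounds, take $a$ as in Appendix~\ref{app:sharp}, $b\equiv1$ and $\omega_A=\omega_B=\omega$. Plant a point and let $a_1\to0$.

For $r\ge\omega$ this is the instance of part (a) with $\theta=p$. Hence $r\Pi\le r\Pi^{\idx}\to F(p)$. Since $\E L=Np/(1-q)$,
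\begin{equation}\label{eq:Fp}
F(p)=\frac{\E L-1}{np}=1-\frac{\omega-1}n+\frac{Nq}{n(1-q)}\le1-\frac{\omega-1}n+\frac{2q}{1-q}.
\end{equation}
Letting $r\to\infty$ gives the second bound in \eqref{eq:upper}.

For arbitrary fixed $r$, the integrand in \eqref{eq:fno} tends to $0$ when $M=0$, because $T=rn>0$. When $M\ge1$ we have $T\ge\omega$, so its limit is at most $n/\omega^2$. Since $\Delta_\cup\ge1-q\ge\Pr(M\ge1)$, the limit of $\Pi$ is at most $Nn/\omega^2$. Letting $r\to0$ gives the third bound.

The claims about $\kappa_{\ERS}$ now follow from $D\le1+r$ and $q\le e^{-1/\rho}$.

\textbf{The expansion of $\kappa_{\idx}$.} The upper bound is \eqref{eq:Fp}. For the lower bound, put $\ell_\theta=\theta M+(1-\theta)(n-M)/(\omega-1)$, which has mean $np$ for every $\theta$. By \eqref{eq:L} and the Cauchy--Schwarz inequality,
\[
F(\theta)=\frac{Np}{1-q}\,\E\frac{\phi(\omega M)}{\ell_\theta}\ge\frac Nn\Bigl(\E\sqrt{\phi(\omega M)}\Bigr)^2 .
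\]
Now apply Lemma~\ref{lem:mom} with $S=S'=\omega M$. \qed

\textbf{The lower bound in Remark~\ref{rem:mu}.} Suppose \eqref{eq:PK} holds in all instances. The instances above with $r\to\infty$ force $1/(1+\mu_2)\le F(p)$. By \eqref{eq:one}, exchanging the parties replaces $(r,\Pi)$ by $(1/r,r\Pi)$. The exchanged instances therefore force $1/(1+\mu_1)\le F(p)$. So both coefficients are at least $1/F(p)-1\ge1-F(p)$, and \eqref{eq:Fp} applies.

\section{Proof of Proposition~\ref{prop:opt}}\label{app:opt}

\subsection{Achievability}

In the uniform race, write $U_1=\tau a_1$. For $\tau\le p$, each other proposal satisfies $U_j>\tau a_j$ with probability $1-\tau$. Hence
\[
\Pr(\psi_A=1\mid Y_1=y)=a_1\int_0^t(1-\tau)^nd\tau .
\]
This is \eqref{eq:exact} with $\Delta_A=1-(1-t)^N$.

Now take $t=p$. Both parties select and accept position $1$ exactly when $\tau\le\tau_0=p/\max(1,r)$ and $U_j>\tau\max(a_j,rb_j)$ for all $j\ge2$. For such $\tau$ the last threshold is at most $1$, so each of these $n$ events has probability $1-\tau D$. Since $\tau_0\ge p/D$, formula \eqref{eq:one} gives
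\[
\Pi=\frac N{\Delta_\cup}\int_0^{\tau_0}(1-\tau D)^nd\tau\ \ge\ \frac{1-q}{D\,\Delta_\cup}.
\]
A proposal meets at least one of the two thresholds with probability $p\,\E_Q\max(a,b)\le\min(1,2p)$. Thus
\[
\Delta_\cup\le N\int_0^{\min(1,2p)}(1-x)^ndx .
\]
The range $[0,p]$ contributes $1-q$. Since $1-p-x\le(1-p)(1-x)$ for $x\ge0$, the remaining range contributes at most $(1-p)^n(1-q)$. Therefore $\Pi\ge1/\bigl(D(1+(1-p)^n)\bigr)$.

\subsection{Converse}

Let $Q=\mathrm{Unif}[0,1]$, and suppose that a pair of samplers guarantees $\Pi\ge\kappa/(1+r)$. Write
\[
f_k(s)=1-\binom{m-s}k\Big/\binom mk
\]
for the probability that a uniform $k$-subset of $m$ cells meets $s$ given cells.

\textbf{Proof Step 1: the targets.} Fix $\epsilon>0$ with $p<1-2\epsilon$. Let $(a,b)=(\epsilon,1)$ on $I_1=[0,\epsilon)$ and $(a,b)=(1,\epsilon)$ on $I_2=[\epsilon,2\epsilon)$. Cut $[2\epsilon,1]$ into $m$ equal cells, and put $k=\lceil mp/(1-2\epsilon)\rceil\le m$. Choose independent uniform $k$-subsets $\cA$ and $\cB$ of the cells. Spread the remaining mass of $P^A$ uniformly on $\cA$, and that of $P^B$ uniformly on $\cB$. Both densities are at most $\omega$.

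\textbf{Proof Step 2: the parties must often accept together.} Fix $\cA$ and $\cB$. A match can occur only in the first batch that either party accepts. By exactness, for every measurable set $I$,
\[
\Pr(\text{match},\ Y_A\in I)\le\frac{\min\{\Delta_AP^A(I),\ \Delta_BP^B(I)\}}{\Delta_\cup}.
\]
By the guarantee, the left side is at least $\kappa P^A(I_1)/(1+\epsilon)$ for $I=I_1$. It is at least $\kappa P^B(I_2)/(1+\epsilon)$ for $I=I_2$. Hence $\kappa\Delta_\cup\le(1+\epsilon)\min(\Delta_A,\Delta_B)$. Let $\Delta_\cap$ be the probability that both parties accept a batch. Then
\begin{equation}\label{eq:together}
\kappa\,(\Delta_A+\Delta_B-\Delta_\cap)\le(1+\epsilon)\,\frac{\Delta_A+\Delta_B}2 .
\end{equation}

\textbf{Proof Step 3: independent supports prevent this.} Let $H_A$ be the event that $\psi_A$ selects a proposal in $[2\epsilon,1]$, and define $H_B$ likewise. Each target gives mass at most $2\epsilon$ to $I_1\cup I_2$. By exactness,
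\[
\Delta_\cap\le\Pr(H_A\cap H_B)+2\epsilon(\Delta_A+\Delta_B).
\]
Now average over $\cA$ and $\cB$, and put $\Sigma=\E[\Delta_A+\Delta_B]>0$.

Given the whole batch, including its auxiliary randomness, $H_A$ depends only on $\cA$ and $H_B$ only on $\cB$. So the two events are conditionally independent. Denote their conditional probabilities by $\pi_A$ and $\pi_B$. An exact sampler almost surely selects a point in the support of its target, and the batch meets at most $N$ cells. Hence $\pi_A,\pi_B\le f_k(N)$ almost surely, and
\[
\E[\pi_A\pi_B]\le f_k(N)\,\frac{\E[\pi_A+\pi_B]}2\le\frac{f_k(N)\,\Sigma}2 .
\]
Averaging \eqref{eq:together} and dividing by $\Sigma$ gives
\[
\kappa\Bigl(1-\frac{f_k(N)}2-2\epsilon\Bigr)\le\frac{1+\epsilon}2 .
\]
Let $m\to\infty$ and then $\epsilon\to0$. Then $f_k(N)\to1-q$, and we conclude that $\kappa(1+q)\le1$. \qed

\section{Proof of Proposition~\ref{prop:optidx}}\label{app:optidx}

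\subsection{Achievability}

Choose $t\le p$ with $1-(1-t)^N=\Delta$, and first let $\cV=1$. With $U_1=\tau a_1$, a match at position $1$ occurs when $\tau\le t$ and $U_j>\tau\max(a_j,rb_j)$ for all $j\ge2$. Each of these $n$ events has probability at least $1-\tau D$. By \eqref{eq:one},
\[
\Pi^{\idx}\ge\frac N\Delta\int_0^{\min(t,1/D)}(1-\tau D)^nd\tau=\frac{1-(1-tD)_+^N}{D\Delta}\ge G_\Delta(D-1).
\]
The last step uses Bernoulli's inequality $(1-tD)_+\le(1-t)^D$. Since $G_\Delta$ is decreasing and $D-1\le r$, we get $\Pi^{\idx}\ge G_\Delta(r)$. For general $\cV$, the hash divides the ratio by $\cV$, exactly as in the proof of Proposition~\ref{prop:wz}.

\subsection{Converse}

\textbf{Proof Step 1: the targets.} Cut $[0,1]$ into $m$ equal cells. Put $k=\lceil pm\rceil$ and $\ell=\lfloor r_0k\rfloor$, so that $1\le\ell\le m$ for large $m$. Let $P^A$ be uniform on a uniformly random set $\cA$ of $k$ cells. Let $P^B$ be uniform on an independent uniformly random set $\cB$ of $\ell$ cells. Then $a\le\omega$, and the ratio on $\cA\cap\cB$ is $\ell/k\le r_0$.

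Consider a single batch. Let $\Phi$ be the probability, averaged over $\cA$ and $\cB$, that the encoder accepts a proposal lying in $\cB$ and the decoder picks its position. For fixed sets, the guarantee makes this probability at least $g\Delta_A|\cA\cap\cB|/k$. With $\bar\Delta=\E\Delta_A\ge\Delta$, we get
\begin{equation}\label{eq:Philow}
\Phi\ge g\,\bar\Delta\,\ell/m .
\end{equation}

\textbf{Proof Step 2: rearrangement.} Condition on the batch. Let $\alpha_{vj}$ be the probability that the encoder accepts position $j$ and sends message $v$. Let $\beta_{vj}$ be the probability that $Y_j\in\cB$ and that the decoder would map $v$ to $j$. These probabilities are over $\cA$ and $\cB$ respectively, so
\[
\Phi=\E\sum_{v,j}\alpha_{vj}\beta_{vj}.
\]
For fixed $v$, any $s$ of the $\beta_{vj}$ sum to at most $f_\ell(s)$. This is because they are probabilities of disjoint events, each of which requires $\cB$ to meet one of at most $s$ given cells.

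For each $v$, order the positions so that $\alpha_{v(1)}\ge\dots\ge\alpha_{v(N)}$. For $1\le s\le N$ put
\[
\delta_s=f_\ell(s)-f_\ell(s-1)=\binom{m-s}{\ell-1}\Big/\binom m\ell,\qquad\sigma_s=\sum_v\sum_{j\le s}\alpha_{v(j)},
\]
and put $\delta_{N+1}=0$. The sequence $\delta_s$ is nonincreasing, and $\delta_1=\ell/m$. Summing by parts twice gives
\[
\sum_{v,j}\alpha_{vj}\beta_{vj}\le\sum_v\sum_{j=1}^N\alpha_{v(j)}\delta_j=\sum_{s=1}^N(\delta_s-\delta_{s+1})\sigma_s .
\]
The events counted by $\sigma_s$ are disjoint. Each requires the encoder to accept, and requires $\cA$ to meet one of at most $\cV s$ given cells. Hence $\E\sigma_s\le\min\{\bar\Delta,f_k(\cV s)\}$. Combining this with \eqref{eq:Philow} and $\bar\Delta\ge\Delta$, we obtain
\[
g\le\sum_{s=1}^N\frac{\delta_s-\delta_{s+1}}{\delta_1}\min\Bigl\{1,\frac{f_k(\cV s)}\Delta\Bigr\}.
\]

\textbf{Proof Step 3: limits.} As $m\to\infty$, we have $f_k(\cV s)\to1-(1-p)^{\cV s}$ and $\delta_s/\delta_1\to(1-r_0p)^{s-1}$ for $s\le N$. The weights in the last sum therefore converge to the law of $\min(H,N)$. Replacing $\min(H,N)$ by $H$ can only increase the bound, which proves \eqref{eq:conv}.

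Finally, as $\omega\to\infty$, the variable $pH$ converges in law to an exponential variable of rate $r_0$. So for $0<u<1$,
\[
\Pr\bigl(1-(1-p)^{\cV H}>u\bigr)\to(1-u)^{r_0/\cV}.
\]
The right side of \eqref{eq:conv} is the average of this probability over $u\in(0,\Delta)$. By bounded convergence it tends to $G_\Delta(r_0/\cV)$. \qed

\end{document}
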